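\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cU{\mathcal{U}}
\def\hU{\widehat{\mathcal{U}}}
\def\sa{\mathsf{a}}
\def\vb{\mathbf{b}}
\newcommand{\Div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp gradient integrability]{The sharp range of gradient integrability for quasilinear elliptic and parabolic equations with controlled growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasilinear divergence form equations with controlled growth and leading coefficients of small mean oscillation in $x$. Let $n=d$ in the elliptic case and $n=d+2$ in the parabolic case, and let $p$ be the exponent that the linear theory predicts for the gradient. Dong and Kim proved that $Du\in L_p$ if $p>n$. We prove a global gradient estimate for every $p\ge 2$. It has no loss at $p=n$ and an explicit loss below $n$. Counterexamples show that the best exponent valid for all ellipticity constants is exactly $p$ if $p\ge n$, and exactly $2$ if $p<n$.
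\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integrability of the gradient of weak solutions to the Dirichlet problem
\begin{equation}\label{ell}
\left\{\begin{aligned}
-D_i\big(A_{ij}(x,u)D_ju+a_i(x,u)\big)&=b(x,u,Du)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
and to its parabolic counterpart
\begin{equation}\label{par}
\left\{\begin{aligned}
u_t-D_i\big(A_{ij}(t,x,u)D_ju+a_i(t,x,u)\big)&=b(t,x,u,Du)&&\text{in }\cU_T,\\
u&=0&&\text{on }\partial_p\cU_T.
\end{aligned}\right.
\end{equation}
The domain $\Omega\subset\bR^d$ is bounded and has a small Lipschitz constant, and $\partial_p\cU_T$ is the parabolic boundary of $\cU_T=(0,T)\times\Omega$. We put $n=d\ge3$ for \eqref{ell} and $n=d+2\ge3$ for \eqref{par}, and in both cases $\gamma=2n/(n-2)$.

All coefficients are Carath\'eodory functions. For some $\mu\in(0,1]$ and $\mu_1,\mu_2>0$ they satisfy the ellipticity condition
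\begin{equation}\label{mu}
|A_{ij}|\le\mu^{-1},\qquad A_{ij}\xi_i\xi_j\ge\mu|\xi|^2,
\end{equation}
and the controlled growth conditions
\begin{equation}\label{growth}
|a_i|\le\mu_1\big(|u|^{\gamma/2}+f\big),\qquad
|b|\le\mu_2\big(|Du|^{1+2/n}+|u|^{\gamma-1}+g\big),
\end{equation}
with nonnegative $f\in L_\sigma$ and $g\in L_\tau$. Weak solutions make sense as soon as $\sigma\ge2$ and $\tau\ge2n/(n+2)$. For linear equations with coefficients of small mean oscillation, one has in this whole range
\begin{equation}\label{p}
Du\in L_p,\qquad p=\min\{\sigma,\tau^*\},
\end{equation}
where $\tau^*$ is the Sobolev conjugate of $\tau$ in dimension $n$.

Dong and Kim \cite[Theorems 3.5 and 3.10]{DK} proved \eqref{p} for \eqref{ell} and \eqref{par} when $A_{ij}$ are uniformly continuous in $u$, have small mean oscillation in $x$, and are measurable in $t$. They required $\sigma>n$ and $\tau>n/2$, that is, $p>n$. Keeping their hypotheses on the coefficients and the domain, we treat all $\sigma$ and $\tau$. We show that \eqref{p} holds for $p=n$ and fails for every $p\in(2,n)$. For such $p$ there is not even one exponent $q>2$ for which $Du\in L_q$ holds with all ellipticity constants. In the parabolic case this failure occurs in every dimension for
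$$
u_t=\Div\big(A(t,u)Du+F\big),
$$
with a scalar coefficient $A$ that is independent of $x$ and Lipschitz in $u$.

For fixed $\mu$ the jump at $p=n$ is replaced by a continuous curve. There is $\alpha=\alpha(d,\mu)>0$ such that, for $2/(1-\alpha)<p<n$,
$$
Du\in L_q,\qquad q=2+\frac{(n-2)\alpha p}{n-p+\alpha p}.
$$
For $d\ge2$ and $2/(1-\mu)<p<n$, the same formula with $\mu$ in place of $\alpha$ is an upper bound for the admissible exponents.

Let us relate this to earlier work. Palagachev \cite{Pa} treated \eqref{ell} under strictly controlled growth. Palagachev and Softova \cite{PS1,PS2} treated controlled growth in Reifenberg flat domains, and Byun and Palagachev \cite{BP} allowed Morrey data. In these papers, as in \cite{DK}, the data are good enough to make $u$ H\"older continuous. The composition $A_{ij}(\cdot,u)$ then has small mean oscillation, and the linear theory applies.

A second group of results reaches all exponents by assuming a bound on the solution. Bounded solutions were considered by Hoang, Nguyen and Phan \cite{HNP}, Nguyen and Phan \cite{NP}, and Byun, Palagachev and Shin \cite{BPS}. Solutions in BMO were considered by Phan \cite{Ph1,Ph2}, whose results are the closest to our case $p=n$. When $p<n$, neither bound is available.

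For linear equations with measurable coefficients, Meyers \cite{Me} showed that the gradient estimate holds near $p=2$ and may fail at any given $p>2$. In one space dimension, parabolic counterexamples were found by Krylov \cite{Kr} for $p>3$ and recently by Dong and Li \cite{DL} for every $p>2$; see also \cite{AEK}.

Our estimate follows the approximation method of Caffarelli and Peral \cite{CP}, in the stopping time form of Acerbi and Mingione \cite{AM}. Consider a cylinder of radius $r$ on which $|Du|$ has average size $\lambda$. If $r\lambda$ is small, we freeze $u$ in the coefficients, in the spirit of \cite{BPS,Ph2}. The remaining cylinders cannot be excluded when $p<n$. The main step is to bound their total measure, which we do by interpolating between the Meyers and the De Giorgi--Nash estimates. In the counterexamples we realize a linear equation with rough coefficients along the graph of a solution of large amplitude. This is possible because, for $p<n$, a large amplitude on a small cylinder costs little in the norms of the data.

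Notation is fixed in Section \ref{sec2}, and the results are stated in Section \ref{sec3}. Section \ref{sec4} deals with the lower order terms and Section \ref{sec5} with linear equations. The gradient estimate is proved in Section \ref{sec6}. Section \ref{sec7} contains the counterexamples.

\section{Notation and definitions}\label{sec2}

We treat both problems together and write the formulas in parabolic form. In the parabolic case,
$$
X=(t,x),\qquad \cU=\cU_T,\qquad \hU=(-1,T)\times\Omega,
$$
$$
Q_r(X)=\big(t-r^2,\min\{t+r^2,T\}\big)\times B_r(x).
$$
The sets $Q_r(X)$ are the balls of the parabolic metric on $(-\infty,T)\times\bR^d$. In the elliptic case $X=x$, $\cU=\hU=\Omega$, and $Q_r(X)=B_r(x)$. Time derivatives are then omitted, and $\partial_p$ means $\partial$. In both cases $|Q_r(X)|$ is comparable to $r^n$.

The symbols $D$ and $\Div$ refer to $x$, and $\fint$ denotes an average. We write $\|\cdot\|_k$ for the $L_k$ norm over the whole domain of a function. Set
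$$
k^*=\frac{nk}{n-k}\ \ (k<n),\qquad k^*=\infty\ \ (k\ge n),\qquad \frac1{k_*}=\frac1k+\frac1n .
$$
Thus $2^*=\gamma$, and $2_*$ is the H\"older conjugate of $\gamma$.

The energy space is $\mathring W^1_2(\Omega)$, with norm $\|Du\|_2$, in the elliptic case. In the parabolic case it is $L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;\mathring W^1_2(\Omega))$, with norm $\sup_t\|u(t,\cdot)\|_2+\|Du\|_2$. It is embedded in $L_\gamma$ with a constant depending only on $d$; see \cite[\S II.3]{LSU}.

A weak solution is an element of the energy space that satisfies the equation in the sense of distributions in $\hU$. Here $u$, $a_i$ and $b$ are extended by zero for $t<0$, which encodes the initial condition. Solutions and data are also extended by zero for $x\notin\Omega$. The letter $N$ denotes constants that may change from line to line.

\section{Main results}\label{sec3}

Conditions \eqref{mu} and \eqref{growth} are always in force. The following three assumptions are those of \cite{DK}.

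\begin{assumption}[$\beta$]\label{A1}
For some $R_0\in(0,1]$, all $x_0\in\partial\Omega$ and all $r\le R_0$, the set $\Omega\cap B_r(x_0)$ is, in suitable coordinates, the part of $B_r(x_0)$ above the graph of a function with Lipschitz constant at most $\beta$.
\end{assumption}

For $d=1$ the domain is simply an interval. Let
$$
A^\#_R=\sup_{i,j}\ \sup_{t_0,x_0,z}\ \sup_{r\le R}\ \fint_{t_0-r^2}^{t_0}\fint_{B_r(x_0)}\fint_{B_r(x_0)}|A_{ij}(t,x,z)-A_{ij}(t,y,z)|\,dx\,dy\,dt,
$$
without the time average in the elliptic case.

\begin{assumption}[$\rho$]\label{A2}
$A^\#_{R_1}\le\rho$ for some $R_1\in(0,1]$.
\end{assumption}

\begin{assumption}\label{A3}
$|A_{ij}(X,z_1)-A_{ij}(X,z_2)|\le\omega(|z_1-z_2|)$, where $\omega$ is continuous and nondecreasing, and $\omega(0)=0$.
\end{assumption}

For $\alpha\in(0,1)$ and $p\ge2$ define
\begin{equation}\label{q}
q_\alpha(p)=\begin{cases}
2+\dfrac{(n-2)\alpha p}{n-p+\alpha p}&\text{if }\ \dfrac2{1-\alpha}<p<n,\\[2mm]
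p&\text{otherwise.}
\end{cases}
\end{equation}
This function is continuous in $p$. In the first case it lies strictly between $2$ and $p$.

\begin{theorem}[Global regularity for all exponents]\label{thm1}
There is $\alpha=\alpha(d,\mu)\in(0,1/3)$ with the following property. Let $\sigma\in[2,\infty)$, $\tau\in[2_*,\infty)$, and $p=\min\{\sigma,\tau^*\}$. Then there are positive $\beta$ and $\rho$, depending only on $d,\mu,p$, such that under Assumptions \ref{A1}$(\beta)$, \ref{A2}$(\rho)$ and \ref{A3}, every weak solution of \eqref{ell} or \eqref{par} with $f\in L_\sigma(\cU)$ and $g\in L_\tau(\cU)$ satisfies
$$
\|Du\|_{L_q(\cU)}\le N,\qquad q=q_\alpha(p).
$$
In particular, $Du\in L_p(\cU)$ whenever $\sigma\ge n$ and $\tau\ge n/2$. The constant $N$ depends only on $d$, $\mu$, $\mu_1$, $\mu_2$, $\sigma$, $\tau$, $R_1$, $\omega$, $\cU$, $\|f\|_\sigma$, $\|g\|_\tau$, and the distribution function of $|Du|^2+|u|^\gamma$.
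\end{theorem}

The counterexamples are compactly supported weak solutions, in an arbitrary $\cU$, of
\begin{equation}\label{model}
u_t-\Div\big(A(X,u)Du\big)=\Div F,\qquad F\in L_p(\cU),\quad \Div F\in L_{p_*}(\cU).
\end{equation}
This equation satisfies \eqref{growth} in two ways: with $f=|F|$ and $g=0$, or with $f=0$ and $g=|\Div F|$.

\begin{theorem}[Loss of integrability]\label{thm2}
Let $d\ge3$ in the elliptic case and $d\ge2$ in the parabolic case. Let $\mu\in(0,1)$ and $2/(1-\mu)<p<n$. There are a smooth symmetric matrix $A(X,z)$ satisfying \eqref{mu}, with $\partial_zA$ bounded and $A^\#_R\to0$ as $R\to0$, and a weak solution of \eqref{model}, such that
$$
Du\notin L_q(\cU)\qquad\text{for every }q>q_\mu(p).
$$
\end{theorem}

\begin{theorem}[Parabolic equations with coefficients independent of $x$]\label{thm3}
In the parabolic case let $d\ge1$, $2\le p<d+2$ and $q>2$. There are a scalar function $A=A(t,z)$, lying between two positive constants and with $\partial_zA$ bounded, and a weak solution of \eqref{model}, such that $Du\notin L_q(\cU_T)$.
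\end{theorem}

\begin{corollary}[The sharp range]\label{cor}
Let $\sigma\in[2,\infty)$, $\tau\in[2_*,\infty)$ and $q>2$. For each of \eqref{ell} and \eqref{par}, the following are equivalent.

\textup{(i)} For every $\mu\in(0,1]$ there are $\beta,\rho>0$ such that, under Assumptions \ref{A1}$(\beta)$, \ref{A2}$(\rho)$ and \ref{A3}, all weak solutions with $f\in L_\sigma$ and $g\in L_\tau$ satisfy $Du\in L_q(\cU)$.

\textup{(ii)} $\sigma\ge n$, $\tau\ge n/2$, and $q\le\min\{\sigma,\tau^*\}$.
\end{corollary}

\begin{remark}
We do not identify the best $\alpha$ for a given $\mu$. Our $\alpha$ comes from the De Giorgi--Nash and Meyers exponents of linear equations. Theorem \ref{thm2} uses that the supremum over $z$ in $A^\#_R$ stands outside the averages, as it does in \cite{DK,BPS}. Theorem \ref{thm3} does not depend on this point.
\end{remark}

\begin{remark}
In \cite{DK} the parabolic estimates are written in a norm that also contains $\|u_t\|_{\mathbb H^{-1}_p}$. We use and claim only the gradient part, because a right-hand side in $L_{p_*}$ need not be $p$-integrable in time.
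\end{remark}

\section{The lower order terms}\label{sec4}

In this section $u$ is as in Theorem \ref{thm1}, so $f\in L_p$ and $g\in L_{p_*}$. The first lemma uses the truncation argument of Brezis and Kato \cite{BK}.

\begin{lemma}\label{lemBK}
We have $u\in L_{\gamma p/2}(\cU)$.
\end{lemma}

\begin{proof}
For $M>0$ let $U=\min\{|u|,M\}$, $W=U^{p/2-1}u$, and $Y=\|W\|_\gamma<\infty$. Test the equation with $U^{p-2}u$, using Steklov averages in the parabolic case. The gradient of this function is $U^{p-2}Du$ times a factor between $1$ and $p-1$. Moreover,
$$
\int_0^u\min\{|z|,M\}^{p-2}z\,dz\ge\frac{W^2}p,\qquad
|Du|^{1+2/n}|u|\le\varepsilon|Du|^2+N(\varepsilon)|u|^\gamma .
$$
Young's inequality and the embedding of the energy space therefore give
$$
Y^2\le N\int_{\cU}\big(|u|^{\gamma-2}W^2+f^2U^{p-2}+gU^{p/2-1}|W|\big),
$$
with $N$ independent of $M$. For any $L>0$, H\"older's inequality bounds the integral by
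$$
\|u1_{|u|>L}\|_\gamma^{\gamma-2}Y^2+L^{\gamma+p-2}|\cU|+\|f\|_p^2\|U\|_p^{p-2}+\|g\|_{p_*}\|U\|_p^{p/2-1}Y .
$$
Fix $L$ so large that the first term can be absorbed. Since $\|U\|_p^{p/2}\le\|W\|_2\le NY$, we get $Y^2\le N(1+Y^{2-4/p}+Y^{2-2/p})$. Hence $Y\le N$, and we let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lemred}
For every $\varepsilon_0>0$ the equation can be written as
\begin{equation}\label{red}
u_t-\Div\big(A(X,u)Du\big)-\vb\cdot Du=\Div G+h,\qquad\|\vb\|_n\le\varepsilon_0,
\end{equation}
and there is a nonnegative $H\in L_p(\cU)$ such that, for all measurable sets $S$ and all $k\in[2,\infty)$,
\begin{equation}\label{H}
\|G1_S\|_k+\|h1_S\|_{k_*}\le N\|H1_S\|_k,\qquad N=1+\|H\|_p^{p/n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $b=\vartheta(X)\big(|Du|^{1+2/n}+|u|^{\gamma-1}+g\big)$ with $|\vartheta|\le\mu_2$, and set
$$
G_i=a_i(X,u),\qquad \vb=\vartheta|Du|^{2/n-1}Du\,1_{|Du|>L},\qquad h=b-\vb\cdot Du .
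$$
Then $\|\vb\|_n^n\le\mu_2^n\int_{|Du|>L}|Du|^2\le\varepsilon_0^n$ for large $L$, and
$$
|h|\le\mu_2\big(L^{1+2/n}+|u|^{\gamma-1}+g\big).
$$
Since $(\gamma-1)p_*\le\gamma p/2$, Lemma \ref{lemBK} gives $G\in L_p$ and $h\in L_{p_*}$. Take $H=|G|+|h|^{n/(n+p)}\in L_p$. Then $|h|\le H^{p/n}H$ with $H^{p/n}\in L_n$, so \eqref{H} follows from H\"older's inequality.
\end{proof}

\section{Linear estimates}\label{sec5}

Let $\sa=\sa(X)$ be a measurable matrix satisfying \eqref{mu}. In this section and the next, cylinders $Q_r=Q_r(X)$ have $X\in\cU$ and $r\le R_0$. For $V=\hU$ or $V=\hU\cap Q_r$, the problem
\begin{equation}\label{lin}
v_t-\Div(\sa Dv)=\Div G+h\quad\text{in }V,\qquad v=0\quad\text{on }\partial_pV,
\end{equation}
with $G\in L_2$ and $h\in L_{2_*}$, has a unique energy solution. It satisfies
\begin{equation}\label{energy}
\|Dv\|_2+\|v\|_\gamma\le N(d,\mu)\big(\|G\|_{L_2(V)}+\|h\|_{L_{2_*}(V)}\big).
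\end{equation}
For $V=\hU$ we are interested in the estimate
\begin{equation}\label{Lk}
\|Dv\|_k\le N\big(\|G\|_k+\|h\|_{k_*}\big).
\end{equation}

We call $v$ an \emph{$\sa$-solution in $Q_r$} if it has finite energy in $Q_r$, vanishes in $Q_r\setminus\hU$, and satisfies $v_t=\Div(\sa Dv)$ in $Q_r\cap\hU$. Put
$$
E_v(r)=r^{1-n/2}\|Dv\|_{L_2(Q_r)}.
$$
We need three known results.

\begin{proposition}\label{known}
Let $P\in[3,\infty)$. There are $\beta\in(0,1]$ and $\rho>0$, depending only on $d,\mu,P$, such that the following hold under Assumption \ref{A1}$(\beta)$.

\textup{(i)} If $\sa^\#_{R_1}\le\rho$, then \eqref{Lk} holds for $k\in[2,P]$, with $N=N(d,\mu,P,R_1,\cU)$.

\textup{(ii)} There is $s_1=s_1(d,\mu)\in(2,3)$ such that \eqref{Lk} holds for every $\sa$ and all $k\in[2,s_1]$, with $N=N(d,\mu,\cU)$.

\textup{(iii)} There is $\alpha_1=\alpha_1(d,\mu)>0$ such that, for every $\sa$, each $\sa$-solution in $Q_r$ is continuous in $Q_{r/4}$ and satisfies
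$$
\osc_{Q_{\theta r}}v+E_v(\theta r)\le N(d,\mu)\,\theta^{\alpha_1}E_v(r),\qquad 0<\theta\le1/4 .
$$
\end{proposition}

Part (i) is the gradient estimate of \cite[Theorem 5.3]{DK}, which rests on \cite{DK2}. Its elliptic version follows from \cite{DK2} and the Sobolev embedding. The constant is uniform in $k$ by interpolation.

For $h=0$, part (ii) is the global Meyers estimate, which follows from the interior and boundary reverse H\"older inequalities; see \cite{Me,Gi,GS} and \cite[Sections 4 and 7]{DK}. For general $h$, subtract the solution of \eqref{lin} with $\sa=I$ and $G=0$, to which (i) applies.

Part (iii) is the interior and boundary De Giorgi--Nash estimate, combined with the Caccioppoli and Poincar\'e inequalities; see \cite[Chapter 8]{GT} and \cite[Chapter III]{LSU}.

From now on $\Omega$ is as in Proposition \ref{known}. We fix $\alpha=\alpha(d,\mu)\in(0,\alpha_1)$ with $2/(1-\alpha)\le s_1$, and put
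$$
s=\frac2{1-\alpha},\qquad m=\frac n{1-\alpha}.
$$
This is the $\alpha$ of Theorem \ref{thm1}. Note that $2<s<3\le n<m$.

\begin{lemma}\label{lemloc}
Suppose that \eqref{Lk} holds for $\sa$ and all $k\in[2,\bar k]$. Then every $\sa$-solution in $Q_r$ satisfies
$$
\Big(\fint_{Q_{r/8}}|Dv|^{\bar k}\Big)^{1/\bar k}\le N\Big(\fint_{Q_r}|Dv|^2\Big)^{1/2},
$$
where $N$ depends only on $d,\mu,\bar k$ and the constant in \eqref{Lk}.
\end{lemma}

\begin{proof}
Let $\lambda^2=\fint_{Q_r}|Dv|^2$. Put $z=v(X)$ if $Q_{r/4}\subset\hU$, and $z=0$ otherwise. By Proposition \ref{known}(iii), $|v-z|\le Nr\lambda$ in $Q_{r/4}$.

Let $r/8\le r'<r''\le r/4$ with $r''-r'=r/(8n)$, and let $\zeta$ be a standard cut-off function for $Q_{r'}\subset Q_{r''}$. Then $\zeta(v-z)$ solves \eqref{lin} in $\hU$ with
$$
G=-(v-z)\sa D\zeta,\qquad h=(v-z)\zeta_t-\sa Dv\cdot D\zeta .
$$
Since $n/k_*=n/k+1$, estimate \eqref{Lk} gives
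$$
\Big(\fint_{Q_{r'}}|Dv|^k\Big)^{1/k}\le N\lambda+N\Big(\fint_{Q_{r''}}|Dv|^{k_*}\Big)^{1/k_*},\qquad 2\le k\le\bar k .
$$
Start from $k=\bar k$ and $r'=r/8$. After at most $n$ steps the exponent on the right is at most $2$.
\end{proof}

\begin{lemma}\label{lemdrift}
There is $\varepsilon_0=\varepsilon_0(d,\mu,\cU)>0$ such that, if $\|\vb\|_n\le\varepsilon_0$, $G\in L_2$ and $h\in L_{2_*}$, the problem
$$
v_t-\Div(\sa Dv)-\vb\cdot Dv=\Div G+h\quad\text{in }\hU,\qquad v=0\quad\text{on }\partial_p\hU,
$$
has a unique energy solution. This solution satisfies \eqref{Lk} for $k\in[2,s]$, and on every cylinder $Q_r$,
\begin{equation}\label{morrey}
E_v(r)\le Nr^\alpha\big(\|G\|_m+\|h\|_{m_*}\big).
\end{equation}
In both estimates $N=N(d,\mu,\cU)$.
\end{lemma}

\begin{proof}
We have $\|\vb\cdot Dv\|_{k_*}\le\varepsilon_0\|Dv\|_k$. Existence, uniqueness and \eqref{Lk} thus follow from Proposition \ref{known}(ii) and the contraction principle.

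Let $M=\|G\|_m+\|h\|_{m_*}$. Let $\hat v$ solve \eqref{lin} in $\hU\cap Q_r$ with $h+\vb\cdot Dv$ in place of $h$. Since $1-n/m=\alpha$, \eqref{energy} and H\"older's inequality give
$$
E_{\hat v}(r)\le N\varepsilon_0E_v(r)+NMr^\alpha .
$$
The function $v-\hat v$ is an $\sa$-solution in $Q_r$. Hence, by Proposition \ref{known}(iii),
$$
E_v(\theta r)\le N\big(\theta^{\alpha_1}+\theta^{1-n/2}\varepsilon_0\big)E_v(r)+N\theta^{1-n/2}Mr^\alpha .
$$
Choose $\theta$ and then $\varepsilon_0$ so that the coefficient of $E_v(r)$ is at most $\theta^\alpha/2$. Then
$$
(\theta r)^{-\alpha}E_v(\theta r)\le\tfrac12r^{-\alpha}E_v(r)+NM .
$$
For $r\in[\theta R_0,R_0]$, \eqref{morrey} follows from \eqref{Lk} with $k=2$. Iteration gives it for all smaller $r$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

Take $\beta$ and $\rho$ from Proposition \ref{known} with $P=p+1$. Write the equation in the form \eqref{red}, with $\varepsilon_0$ from Lemma \ref{lemdrift}, and let $\sa(X)=A(X,u(X))$. If $p\le s$, the theorem follows from Lemma \ref{lemdrift}. We therefore assume $p>s$, and set
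$$
\bar p=\min\{p,n\},\qquad \kappa=\frac{\alpha n}{n-\bar p+\alpha\bar p}\in(0,1],\qquad q=q_\alpha(p).
$$
A direct computation gives
\begin{equation}\label{expo}
\kappa\Big(1-\frac{\bar p}m\Big)=\alpha,\qquad q=s+\kappa(p-s).
\end{equation}
In particular $s<q\le p<P$. For $\delta\in(0,1)$, to be chosen later, put
$$
\Phi=|Du|^2+\delta^{-2}H^2,\qquad \varepsilon(\delta)=\big(\omega(\sqrt\delta)+\sqrt\delta\big)^\alpha .
$$
In this section the constants $N$ do not depend on $\delta$, while $N_\delta$ may. Neither depends on the level $\lambda$.

\subsection{Small cylinders}

\begin{lemma}\label{lemsmall}
Suppose that $\lambda>0$, $320r\le R_0$, and
$$
r\lambda\le\delta,\qquad\|\vb\|_{L_n(Q_{320r})}\le\delta,\qquad\fint_{Q_{320r}}\Phi\le\lambda^2 .
$$
Then there is a function $w$ such that
$$
\fint_{Q_{5r}}|Dw|^P\le N\lambda^P,\qquad\fint_{Q_{5r}}|Du-Dw|^2\le N\varepsilon(\delta)\lambda^2 .
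$$
\end{lemma}

\begin{proof}
Let $v$ be the $\sa$-solution in $Q_{320r}$ that equals $u$ on $\partial_p(\hU\cap Q_{320r})$. By \eqref{energy} and \eqref{H},
\begin{equation}\label{uv}
\|D(u-v)\|_{L_2(Q_{320r})}+\|u-v\|_{L_\gamma(Q_{320r})}\le N\delta\lambda r^{n/2}.
\end{equation}
Proposition \ref{known}(ii), (iii) and Lemma \ref{lemloc} then give
$$
\Big(\fint_{Q_{40r}}|Dv|^s\Big)^{1/s}\le N\lambda,\qquad\osc_{Q_{40r}}v\le Nr\lambda\le N\delta .
$$
Let $z=v(X)$. Since $n/2-n/\gamma=1$, the last bound and \eqref{uv} show that $\fint_{Q_{40r}}|u-z|\le N\delta$. Put $\sa^z=A(\cdot,z)$. Treating the sets $\{|u-z|\le\sqrt\delta\}$ and $\{|u-z|>\sqrt\delta\}$ separately, we find
$$
\fint_{Q_{40r}}|\sa-\sa^z|\le N\big(\omega(\sqrt\delta)+\sqrt\delta\big).
$$

Let $w$ be the $\sa^z$-solution in $Q_{40r}$ that equals $v$ on $\partial_p(\hU\cap Q_{40r})$. We use \eqref{energy}, H\"older's inequality with $1-2/s=\alpha$, and the boundedness of $A$ to obtain
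$$
\fint_{Q_{40r}}|Dv-Dw|^2\le N\fint_{Q_{40r}}|\sa-\sa^z|^2|Dv|^2\le N\min\{1,\varepsilon(\delta)\}\lambda^2 .
$$
Together with \eqref{uv}, this gives the second assertion, and also $\fint_{Q_{40r}}|Dw|^2\le N\lambda^2$. Because $z$ is a constant, $(\sa^z)^\#_{R_1}\le\rho$. The first assertion now follows from Proposition \ref{known}(i) and Lemma \ref{lemloc}.
\end{proof}

\subsection{Large cylinders}

\begin{lemma}\label{lemlarge}
There is $c\in(0,\delta/2]$, depending on $\delta$, with the following property. Let $\lambda\ge1/c$, and let $Q^i=Q_{r_i}(X_i)$ be disjoint cylinders with $r_i\lambda>\delta$ and $\fint_{Q^i}\Phi=\lambda^2$. Then
$$
\sum_i|Q^i|\le N_\delta\lambda^{-s}\int_{\{H>(c\lambda)^\kappa\}}H^s .
$$
\end{lemma}

\begin{proof}
Let $S=\{H>(c\lambda)^\kappa\}$. By Lemma \ref{lemdrift}, $u=u_1+u_2$, where $u_1$ and $u_2$ solve the linear problem of that lemma with data $(G1_S,h1_S)$ and $(G1_{S^c},h1_{S^c})$, respectively. By \eqref{Lk} and \eqref{H},
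\begin{equation}\label{u1}
\|Du_1\|_s\le N\|H1_S\|_s .
\end{equation}
The first identity in \eqref{expo} gives
$$
\|H1_{S^c}\|_m\le(c\lambda)^{\kappa(1-\bar p/m)}\|H\|_{\bar p}^{\bar p/m}\le N(c\lambda)^\alpha .
$$
Hence, by \eqref{morrey} and \eqref{H},
$$
\Big(\fint_{Q^i}|Du_2|^2\Big)^{1/2}\le Nr_i^{\alpha-1}(c\lambda)^\alpha\le Nc^\alpha\delta^{\alpha-1}\lambda\le\frac\lambda2,
$$
provided $c$ is small enough.

Outside $S$ we have $H\le(c\lambda)^\kappa\le c\lambda\le\delta\lambda/2$. Therefore
$$
\lambda^2=\fint_{Q^i}\Phi\le\frac34\lambda^2+\fint_{Q^i}\big(2|Du_1|^2+\delta^{-2}H^21_S\big).
$$
By H\"older's inequality, $\lambda^s|Q^i|\le N_\delta\int_{Q^i}(|Du_1|^s+H^s1_S)$. Summing over $i$ and using \eqref{u1} proves the lemma.
\end{proof}

\subsection{The level set estimate}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $\delta$, choose $r_0\le R_0/320$ such that $\|\vb\|_{L_n(Q_{320r_0}(X))}\le\delta$ for all $X\in\cU$. Then choose $\lambda_0\ge1/c$ such that
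$$
\fint_{Q_r(X)}\Phi<\lambda_0^2\qquad\text{for all }X\in\cU,\ r\in[r_0,R_0].
$$

Let $\lambda\ge\lambda_0$. For almost every $X$ with $|Du(X)|>\lambda$ there is a largest $r<r_0$ with $\fint_{Q_r(X)}\Phi=\lambda^2$. For larger radii up to $R_0$ the average is less than $\lambda^2$. By Vitali's lemma we select disjoint cylinders $Q^i=Q_{r_i}(X_i)$ of this kind such that the $Q_{5r_i}(X_i)$ cover $\{|Du|>\lambda\}$ up to a null set. The equality $\fint_{Q^i}\Phi=\lambda^2$ implies
\begin{equation}\label{meas}
\lambda^2|Q^i|\le2\int_{Q^i\cap\{|Du|>\lambda/2\}}|Du|^2+2\delta^{-2}\int_{Q^i\cap\{H>\delta\lambda/2\}}H^2 .
\end{equation}

Let $\Lambda\ge1$. If $r_i\lambda\le\delta$, take $w$ from Lemma \ref{lemsmall}. Where $|Du|>\Lambda\lambda$ we have
$$
|Du|^2\le4|Du-Dw|^2+4(\Lambda\lambda/2)^{2-P}|Dw|^P,
$$
as one sees from the two cases $|Dw|\le|Du|/2$ and $|Dw|>|Du|/2$. Thus
$$
\int_{Q_{5r_i}(X_i)\cap\{|Du|>\Lambda\lambda\}}|Du|^2\le N\big(\varepsilon(\delta)+\Lambda^{2-P}\big)\lambda^2|Q^i| .
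$$
If $r_i\lambda>\delta$, we bound the same integral by $N\lambda^2|Q^i|$.

We now sum, using \eqref{meas} for the first family and Lemma \ref{lemlarge} for the second. For $\lambda\ge\lambda_0$ this yields
\begin{multline*}
\int_{\{|Du|>\Lambda\lambda\}}|Du|^2\le N_1\big(\varepsilon(\delta)+\Lambda^{2-P}\big)\int_{\{|Du|>\lambda/2\}}|Du|^2\\
+N_\delta\int_{\{H>\delta\lambda/2\}}H^2+N_\delta\lambda^{2-s}\int_{\{H>(c\lambda)^\kappa\}}H^s,
\end{multline*}
where $N_1$ is independent of $\delta$ and $\Lambda$.

For $M>\lambda_0$ let
$$
I(M)=\int_{\cU}|Du|^2\min\{|Du|/\Lambda,M\}^{q-2}<\infty .
$$
Multiply the last inequality by $(q-2)\lambda^{q-3}$ and integrate over $(\lambda_0,M)$. Since $q>s$, Fubini's theorem gives
\begin{multline*}
I(M)\le\lambda_0^{q-2}\|Du\|_2^2+N_1\big(\varepsilon(\delta)+\Lambda^{2-P}\big)(2\Lambda)^{q-2}I(M)\\
+N_\delta\int_{\cU}\big(H^q+H^{s+(q-s)/\kappa}\big).
\end{multline*}
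By \eqref{expo} the last exponent equals $p$, so the last integral is finite. Because $q<P$, we can fix first $\Lambda$ and then $\delta$ so that the coefficient of $I(M)$ on the right is at most $1/2$. We absorb this term and let $M\to\infty$.
\end{proof}

\section{Counterexamples}\label{sec7}

\subsection{Superposition}

Let $C$ be the cube with center $0$ and side $10$ in the space of the variable $X$. A sequence of \emph{blocks} consists of matrices $\sa_j$ satisfying \eqref{mu} with a common $\mu$, and smooth $w_j$ and $F_j$ compactly supported in $C$, such that
\begin{equation}\label{block}
\partial_tw_j-\Div(\sa_jDw_j)=\Div F_j,\qquad\sup_j\big(\|F_j\|_\infty+\|\Div F_j\|_\infty\big)<\infty .
\end{equation}
Let $p\ge2$, and let $K_j,r_j>0$ satisfy
\begin{equation}\label{Kr}
K_j^pr_j^{n-p}=2^{-j},\qquad\sum_jr_j<\infty .
\end{equation}
If $p<n$ and $K_j\ge1$, the first condition determines $r_j$ and implies the second.

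Put $T_j(t,x)=\big((t-t_j)/r_j^2,(x-x_j)/r_j\big)$. After discarding finitely many $j$, we can choose the centers so that the sets $C_j=T_j^{-1}C$ are disjoint and lie in a compact subset of $\cU$. In the parabolic case we also make their time intervals disjoint. Define
$$
u=\sum_jK_j\,w_j\circ T_j,\qquad F=\sum_jK_jr_j^{-1}F_j\circ T_j .
$$

\begin{lemma}\label{lemglue}
Suppose that $A$ satisfies \eqref{mu} and that $A(X,u(X))=\sa_j(T_jX)$ in $C_j$ for each $j$. Then $u$ is a weak solution of \eqref{model}, and for all $j$ and $q\ge2$,
\begin{equation}\label{lower}
\|Du\|_q\ge2^{-j/p}\,r_j^{n/q-n/p}\,\|Dw_j\|_q .
\end{equation}
\end{lemma}

\begin{proof}
The $L_p$ norm of the $j$th term of $F$, and the $L_{p_*}$ norm of its divergence, are at most $NK_jr_j^{n/p-1}=N2^{-j/p}$. So $F\in L_p$ and $\Div F\in L_{p_*}$.

Each term of $u$ solves the linear equation with matrix $A(X,u(X))$ and the corresponding term of $F$. By the energy estimate, the series converges in the energy space to a solution. Finally, $\|Du\|_{L_q(C_j)}=K_jr_j^{n/q-1}\|Dw_j\|_q$, which gives \eqref{lower}.
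\end{proof}

For the rest of the section we fix an even $\eta\in C_0^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1/2,1/2]$.

\subsection{Proof of Theorem \ref{thm2}}

The blocks are regularizations of Meyers' solution $x_1|y|^{\mu-1}$, where $y=(x_1,x_2)$; see \cite{Me}. Let $Z$ denote the remaining variables, including $t$ in the parabolic case. Constants $N$ in this subsection depend only on $d$ and $\mu$.

Fix a smooth function $\psi(Z)$ with $\psi=0$ for $|Z|\le1$ and $\psi=2$ for $|Z|\ge2$. Fix also a smooth concave nondecreasing function $\Theta$ on $[0,\infty)$ with $\Theta(R)=R$ for $R\le1/2$ and $\Theta(R)=1$ for $R\ge2$. For $\varepsilon\in(0,1/4)$ set
$$
\ell=(\varepsilon^\mu+\psi^2)^{1/\mu},\qquad R=(|y|^2+\ell^2)^{1/2},\qquad S=\Theta(R),\qquad v=x_1S^{\mu-1},
$$
$$
\theta=1-(1-\mu)\frac{\Theta'(R)|y|^2}{R\,\Theta(R)},\qquad
\sa'=\theta I_2+(\theta^{-1}-\theta)\frac{y\otimes y}{|y|^2},\qquad
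\sa=\operatorname{diag}(\sa',I_{d-2}).
$$
Since $0\le R\Theta'\le\Theta$, we have $\theta\in[\mu,1]$. So $\sa$ is symmetric with eigenvalues in $[\mu,1/\mu]$. It is smooth, because $\theta^{-1}-\theta$ contains the factor $|y|^2$. Outside $\Sigma=\{|y|<2,\ |Z|<2\}$ we have $v=x_1$ and $\sa=I$. In $\Sigma$ we have $|v|\le2$.

In polar coordinates $(\varrho,\vartheta)$ for $y$, we have $v=\varphi\cos\vartheta$ with $\varphi=\varrho S^{\mu-1}$ and $\varrho\varphi_\varrho=\theta\varphi$. Hence
\begin{equation}\label{meyers}
\Div_y(\sa'D_yv)=\big(\varrho^{-1}(\varrho\theta^{-1}\varphi_\varrho)_\varrho-\theta\varrho^{-2}\varphi\big)\cos\vartheta=0 .
\end{equation}

As functions of $(y,\ell)$, $v$ and $\sa$ are homogeneous of degrees $\mu$ and $0$ for $R\le1/2$. In particular $|\partial_\ell^iv|\le N\ell^{\mu-i}$ for $i=1,2$. From $\psi^2\le\ell^\mu\le N$ we get $|\nabla_Z\ell|\le N\ell^{1-\mu/2}$ and $|\nabla_Z^2\ell|\le N\ell^{1-\mu}$. Therefore
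\begin{equation}\label{Zder}
|\nabla_Zv|+|\nabla_Z^2v|\le N .
\end{equation}
We also have, with some $N_0=N_0(d,\mu)\ge1$,
\begin{equation}\label{scale}
\begin{gathered}
\varepsilon\le S\le1,\qquad|DS|\le N_0,\qquad|D\sa|\le N/S,\\
\mu S^{\mu-1}\le D_1v\le|Dv|\le NS^{\mu-1}.
\end{gathered}
\end{equation}
The lower bound on $D_1v$ follows from $D_1v=S^{\mu-1}\big(1-(1-\mu)\Theta'x_1^2/(R\Theta)\big)$.

Fix $w^0\in C_0^\infty(C)$ that equals $x_1+3$ in $\Sigma$ and has zero integral on every line parallel to the $x_1$-axis. Let $w=v-x_1+w^0$. By \eqref{meyers},
$$
h:=w_t-\Div(\sa Dw)=\Big(v_t-\sum_{i\ge3}D_{ii}v\Big)+\big(w^0_t-\Delta w^0\big).
$$
This function is compactly supported in $C$, and $|h|\le N$ by \eqref{Zder}. Its integral in $x_1$ vanishes, because $v$ is odd in $x_1$. Thus $\sa$, $w$ and $e_1\int_{-\infty}^{x_1}h$ satisfy \eqref{block} uniformly in $\varepsilon$. On $\{|y|\le\varepsilon,\ |Z|\le1\}$ we have $S\le2\varepsilon$, so
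\begin{equation}\label{big}
\|Dw\|_q\ge N^{-1}\varepsilon^{2/q-1+\mu},\qquad q\ge2 .
\end{equation}

Next we confine $\sa-I$ to a neighborhood of the graph of $Kw$. For $0<\delta\le1/(2N_0)$ let
$$
\chi(z)=\eta\big(\delta\log(1+z^2)\big),\qquad K=\delta^{-2}e^{1/\delta}\varepsilon^{-\mu},
$$
$$
\Gamma(X,z)=\big(\sa(X)-I\big)\,\chi\big(z-Kw(X)\big).
$$
Then $I+\Gamma(X,Kw(X))=\sa(X)$ and $|\partial_z\Gamma|\le N$. The function $\chi$ vanishes for $|z|\ge e^{1/\delta}$. Since $w=v+3\ge1$ in $\Sigma$, it follows that $\Gamma=0$ for $z\le K/2$.

\begin{lemma}\label{lembmo}
For all $t$ and $z$, the mean oscillation of $x\mapsto\Gamma(t,x,z)$ over any ball is at most $N\delta$.
\end{lemma}

\begin{proof}
Fix $t$ and $z$. We have $\Gamma=(\sa-I)\tilde\chi(v)$, where $\tilde\chi(\xi)=\chi(z-3K-K\xi)$. The function $\log(1+z^2)$ belongs to $\mathrm{BMO}(\bR)$, and the BMO seminorm is invariant under affine changes of variable. So $\tilde\chi$ has BMO seminorm at most $N\delta$. Also $\int_\bR\tilde\chi\le2e^{1/\delta}/K$.

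Let $B=B_r(x_0)$ and $S_0=S(x_0)$, and suppose first that $r\le\delta S_0$. Then $S_0/2\le S\le2S_0$ in $B$. By \eqref{scale}, $\osc_B\sa\le N\delta$, and $v(B)$ lies in an interval $J$ of length $NrS_0^{\mu-1}$. Changing variables from $x_1$ to $v$ on each line, we see that
\begin{equation}\label{push}
\fint_B\Psi(v)\,dx\le N\fint_J\Psi\,d\xi\qquad\text{for every Borel function }\Psi\ge0 .
\end{equation}
The choice $\Psi=|\tilde\chi-\fint_J\tilde\chi|$ proves the claim for such balls.

If $r=\delta S_0$, then \eqref{push} with $\Psi=\tilde\chi$ gives more:
\begin{equation}\label{L1}
\fint_B|\Gamma|\,dx\le\frac{Ne^{1/\delta}}{K\delta S_0^\mu}\le N\delta .
\end{equation}

Finally let $r>\delta S_0$. Then $\delta S\le2r$ in $B$. By Vitali's lemma, $B$ is covered by balls $B_{\delta S(x^i)}(x^i)$ with $x^i\in B$, such that the concentric balls of one fifth the radius are disjoint and lie in $B_{2r}(x_0)$. Applying \eqref{L1} to each ball of the cover, we obtain $\fint_B|\Gamma|\le N\delta$.
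\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply the construction with $\delta_j=2^{-j}/N_0$, $j\ge1$, and with $\varepsilon_j$ to be chosen. This gives $\sa_j$, $w_j$, $K_j$ and $\Gamma_j$. Define $r_j$ by \eqref{Kr}, and put
$$
A(X,z)=I+\sum_j\Gamma_j(T_jX,z).
$$
The terms have disjoint supports in $X$. Hence each value of $A$ is a convex combination of $I$ and a value of some $\sa_j$, and $\partial_zA$ is bounded. Since $K_j\to\infty$, the sum is locally finite in $z$, so $A$ is smooth.

The $j$th term is Lipschitz in $x$ with some constant $L_j$, uniformly in $(t,z)$. By Lemma \ref{lembmo},
$$
A^\#_r\le N\sum_j\min\{\delta_j,L_jr\}\to0\qquad\text{as }r\to0 .
$$
Moreover $A(X,u(X))=\sa_j(T_jX)$ in $C_j$, so Lemma \ref{lemglue} applies.

We have $r_j=c_j\varepsilon_j^{\mu p/(n-p)}$ with $c_j>0$ independent of $\varepsilon_j$. Thus \eqref{lower} and \eqref{big} give $\|Du\|_q\ge c(j,q)\,\varepsilon_j^{\nu(q)}$, where $c(j,q)>0$ is independent of $\varepsilon_j$ and
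$$
\nu(q)=\frac{\mu n(p-q)}{q(n-p)}+\frac2q-1+\mu=\frac{n-p+\mu p}{q(n-p)}\,\big(q_\mu(p)-q\big).
$$
For $q_j=q_\mu(p)+1/j$ this exponent is negative. We can therefore choose $\varepsilon_j$ so small that $\|Du\|_{q_j}\ge j$. Since $\cU$ is bounded, $Du\notin L_q$ for any $q>q_\mu(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We begin in one space variable $y$. As in Dong and Li \cite{DL}, who build on \cite{AFS}, we repeatedly perturb the potential $t+y^2/2$ on rectangles where its derivatives $\partial_t$ and $\partial_y^2$ agree. Here we also need a quantitative bound on the coefficient as a function of the solution. The essential point of the next lemma is that $c$ does not depend on $M$. Let $\Pi=(-1,1)^2$.

\begin{lemma}\label{lem1d}
There is an absolute constant $c\in(0,1/4]$ such that for every integer $M\ge1$ there are $\phi_j\in C_0^\infty(\Pi)$, $j\ge1$, with the following properties. The functions
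$$
v_j=y+\partial_y\phi_j,\qquad k_j=\frac{1+\partial_t\phi_j}{1+\partial_y^2\phi_j}
$$
satisfy $\partial_yv_j\ge1/2$ and $\partial_tv_j=\partial_y(k_j\partial_yv_j)$ in $\bR^2$. Moreover, with $N=N(M)$ and for all $q>2$,
$$
N^{-1}\le k_j\le N,\qquad|\partial_yk_j|\le Nc^{-j}\,\partial_yv_j,\qquad\int_\Pi|\partial_yv_j|^q\ge(c^3M^{q-2})^j .
$$
\end{lemma}

\begin{proof}
Let $\ell=c/M$ and $\tau_i=i/(4M)$ for $i=1,\dots,M$. Define $\psi_1(t)$ and $\psi_2(y)$ by
$$
\psi_1'(t)=M\sum_{i=1}^M\eta\Big(\frac{t-\tau_i}{2\ell^2}\Big),\qquad\psi_2''(y)=M\eta\Big(\frac y{2\ell}\Big),
$$
with $\psi_1(-1)=\psi_2(0)=\psi_2'(0)=0$. The terms of the sum have disjoint supports. On $[-1,1]$ we have
$$
0\le\psi_1\le4M^2\ell^2=4c^2,\qquad|\psi_2|,|\psi_2'|\le2M\ell=2c .
$$
Put $\phi(t,y)=\eta(t)\eta(y)\big(\psi_1(t)+\psi_2(y)\big)$. Since $\psi_1'\ge0$ and $\psi_2''\ge0$, both $\phi_t$ and $\phi_{yy}$ are at least $-N'c$, with an absolute constant $N'$. Fix $c$ so that $N'c\le1/2$. On each of the disjoint rectangles
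$$
\Pi_i=(\tau_i-\ell^2,\tau_i+\ell^2)\times(-\ell,\ell)
$$
we have $\phi_t=\phi_{yy}=M$.

The map $\pi_i(t,y)=\big((t-\tau_i)/\ell^2,y/\ell\big)$ takes $\Pi_i$ onto $\Pi$. Define
$$
\phi_0=0,\qquad\phi_{j+1}=\phi+(M+1)\ell^2\sum_i\phi_j\circ\pi_i .
$$
Outside $\bigcup_i\Pi_i$ we have $v_{j+1}=v_1$ and $k_{j+1}=k_1$. In $\Pi_i$,
$$
\partial_yv_{j+1}=(M+1)(\partial_yv_j)\circ\pi_i,\qquad k_{j+1}=k_j\circ\pi_i .
$$
By induction, $\partial_yv_j\ge1/2$, and $k_j$ takes values in the range of $k_1$. The equation holds because both of its sides equal $\partial_t\partial_y\phi_j$.

Since $(M+1)\ell\ge c$, the numbers $L_j=\sup\big(|\partial_yk_j|/\partial_yv_j\big)$ satisfy $L_{j+1}\le\max\{L_1,L_j/c\}$. Hence $L_j\le L_1c^{-j}$. Finally,
$$
\int_\Pi|\partial_yv_{j+1}|^q\ge M\ell^3(M+1)^q\int_\Pi|\partial_yv_j|^q\ge c^3M^{q-2}\int_\Pi|\partial_yv_j|^q,
$$
and $\partial_yv_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
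We transfer these solutions to an annulus in $\bR^d$ by setting $y=2-|x|^d$. For smooth functions $k(y)$ and $v(y)$, and for $|y|\le1$,
\begin{equation}\label{radial}
\Div(kDv)=\partial_y(\varpi k\,\partial_yv),\qquad\varpi(y)=d^2(2-y)^{2-2/d}.
\end{equation}
Extend $\varpi$ from $[-1,1]$ to a smooth positive function on $\bR$ that equals $1$ for $|y|\ge2$. Since $v_j(t,\cdot)$ is a diffeomorphism of $\bR$, the formula
$$
\tilde k_j\big(t,4+v_j(t,y)\big)=k_j(t,y)/\varpi(y),\qquad(t,y)\in\bR^2,
$$
defines a smooth function $\tilde k_j(t,z)$. By Lemma \ref{lem1d}, with $N=N(d,M)$,
\begin{equation}\label{ktilde}
N^{-1}\le\tilde k_j\le N,\qquad|\partial_z\tilde k_j|\le Nc^{-j}.
\end{equation}
If $(t,z-4)\notin\Pi$, then $\tilde k_j(t,z)=1/\varpi(z-4)$.

Fix a radial $w^0\in C_0^\infty(B_5)$ with zero integral, such that $w^0=4+y$ where $|y|\le1$, and $|w^0-4|>1$ elsewhere. Let
$$
w_j=\eta(t/2)w^0(x)+\partial_y\phi_j(t,y),\qquad\sa_j=\tilde k_j(t,w_j)I,\qquad h=\partial_tw_j-\Div(\sa_jDw_j).
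$$
Where $(t,y)\in\Pi$ we have $w_j=4+v_j$, so $h=0$ there by \eqref{radial}. Where $(t,y)\notin\Pi$ we have $w_j=\eta(t/2)w^0$ and $(t,w_j-4)\notin\Pi$. Therefore $h\in C_0^\infty(C)$ does not depend on $j$.

On radial functions, $dx$ is a constant multiple of $dy$. Hence $\int w_j\,dx=0$, and so $\int h\,dx=0$, for each $t$. As $h$ is radial, it is the divergence of the compactly supported field
$$
x|x|^{-d}\int_0^{|x|}\varrho^{d-1}h(t,\varrho)\,d\varrho .
$$
We have obtained a sequence of blocks with $\|Dw_j\|_q\ge N^{-1}(c^3M^{q-2})^{j/q}$.

Take $K_j=c^{-j}$. Then \eqref{Kr} holds with $r_j=r^j$, where $r=(c^p/2)^{1/(n-p)}$ does not depend on $M$. On the time interval of $C_j$ define
$$
A(t,z)=\tilde k_j\big((t-t_j)/r_j^2,\ z/K_j\big),
$$
and let $A=1$ for all other $t$. By \eqref{ktilde}, $N^{-1}\le A\le N$ and $|\partial_zA|\le N$. Lemma \ref{lemglue} applies and gives, for all large $j$,
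$$
\|Du\|_q\ge N^{-1}\big(2^{-1/p}\,r^{n/q-n/p}\,c^{3/q}\,M^{1-2/q}\big)^j .
$$
Since $q>2$, we can fix $M$ so that the number in parentheses exceeds $1$. Letting $j\to\infty$ shows that $Du\notin L_q$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

Let $p=\min\{\sigma,\tau^*\}$. Condition (ii) says that $p\ge n$ and $q\le p$, so it implies (i) by Theorem \ref{thm1}.

For the converse let $\Omega$ be a ball, which satisfies Assumption \ref{A1} for every $\beta>0$. The coefficients below satisfy Assumption \ref{A3}, and Assumption \ref{A2} for every $\rho>0$. When (ii) fails, it suffices to find a solution of \eqref{model} with $Du\notin L_q$. Indeed, we may take $(f,g)=(|F|,0)$ if $p=\sigma$, and $(f,g)=(0,|\Div F|)$ if $p=\tau^*$.

If $q>p$, take $A=I$ and $w_j=w$, where $w\in C_0^\infty(C)$ is a fixed nonzero function that is odd in $x_1$. These form a sequence of blocks. If $r_j\to0$ fast enough and $K_j$ is defined by \eqref{Kr}, then \eqref{lower} gives $Du\notin L_q$.

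If $p<n$, Theorem \ref{thm3} provides the solution in the parabolic case. In the elliptic case fix $\tilde p\in(p,n)$. Since $q_\mu(\tilde p)\to2$ as $\mu\to0$, for small $\mu$ we have $2/(1-\mu)<\tilde p$ and $q_\mu(\tilde p)<q$. We then apply Theorem \ref{thm2} with $\tilde p$ in place of $p$. \qed

\end{document}
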